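\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\veps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
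\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\d{\partial}

\allowdisplaybreaks

\title{\Large\textbf{\textsc{A short proof of the singular limit for rotating capillary fluids with variable rotation axis}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsubsection*{Abstract}
{\small We give a short proof of Fanelli's theorem on the incompressible and fast rotation limit of a Navier-Stokes-Korteweg system with variable rotation axis and ill-prepared data.

Compensated compactness is replaced by two facts. The limit of a quadratic quantity is a sum over eigenvectors of the singular perturbation operator. On each eigenvector, the convective and capillarity terms cancel by an integration by parts. The solutions are never regularized.

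The rotation coefficient only has to be Lipschitz: no modulus of continuity is needed for its gradient.}

\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 35B40, 76U05 (secondary).}

\paragraph*{Keywords:}{\small Navier-Stokes-Korteweg system; fast rotation; low Mach number; variable rotation axis; trace class operators; virial identity.}

\section{Introduction} \label{s:intro}

This paper concerns a singular limit for viscous capillary fluids in fast rotation, established by Fanelli in \cite{F}.

The unknowns are a density $\rho\geq0$ and a velocity $u\in\R^3$, which solve
\begin{equation} \label{eq:NSK}
\begin{cases}
\d_t\rho+\div(\rho u)=0 \\[1ex]
\d_t(\rho u)+\div(\rho u\otimes u)+\dfrac{1}{\veps^2}\nabla\Pi(\rho)+\dfrac{\cc}{\veps}\,e^3\times\rho u
-\nu\div(\rho Du)-\dfrac{1}{\veps^2}\,\rho\nabla\Delta\rho=0\,.
\end{cases}
\end{equation}
Here $\nu>0$ is fixed, $Du$ is the symmetric part of $\nabla u$, $\Pi$ is the pressure, and the rotation coefficient $\cc$ is a function of the horizontal variables. The main theorem of \cite{F} says that, as $\veps\to0$, the motion becomes planar and obeys a \emph{linear} parabolic equation. Since the data are ill-prepared, the solutions carry waves of frequency $1/\veps$ whose amplitude is not small. The difficulty is to show that the convective and capillarity terms nevertheless disappear in the limit.

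When $\cc$ is constant, the spectrum of the singular perturbation operator can be computed, and the RAGE theorem shows that the waves disperse. This was done by Feireisl, Gallagher and Novotn\'y \cite{F-G-N} without capillarity, and by Fanelli \cite{F_const} with it. For variable $\cc$ the spectrum is not explicit. The proof in \cite{F} therefore follows the compensated compactness method of Lions and Masmoudi \cite{L-M}, as adapted to rotating fluids by Gallagher and Saint-Raymond \cite{G-SR} (see also \cite{F-G-GV-N}). One regularizes the solutions and estimates in $H^1$ the commutator of the regularization with $\cc$. One then separates vertical averages from oscillations, derives vorticity equations for both, and decomposes along $\nabla\cc$ and $\nabla^\perp\cc$ away from the critical points of $\cc$, with a cut-off tuned to the commutator. The commutator estimate is the reason why \cite{F} requires a modulus of continuity for $\nabla\cc$. The later note \cite{F_geo} refines this requirement to Zygmund-type conditions. We know of no proof by another method.

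\medbreak
The proof given here needs none of these steps. It is spectral, but it does not require knowing the spectrum.

First, the time integral of a quadratic quantity converges to the sum of its values on some eigenvectors of the singular perturbation operator (Lemma \ref{l:eigen}). The reason is that the limit covariance of the solutions is a compact operator commuting with that operator. This mechanism is known: Lampart and Lewin \cite{L-L} use it for time-averaged density matrices in their many-body RAGE theorem. Trace class defect measures were also used for the low Mach number limit by M\'etivier and Schochet \cite{M-S}, who conclude from the absence of eigenvalues.

Second, there is no need to exclude eigenvalues. Testing the eigenvalue equation against one Lie bracket shows that an oscillating mode contributes nothing (Lemma \ref{l:virial}). This is a counterpart, for capillary fluids and variable rotation, of Greenspan's theorem \cite{Gr} that inertial modes do not resonantly force geostrophic flow. The multiplier is suggested by the pseudomomentum of wave-mean flow theory \cite{A-McI}.

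Finally, the degeneracy of the viscosity is handled by discarding the times at which the density is not uniformly close to $1$. Only textbook facts on Sobolev spaces and on operators in Hilbert spaces are used without proof.

\medbreak
Section \ref{s:results} contains the hypotheses and the statement, and Section \ref{s:bounds} the uniform bounds. The theorem is proved in Section \ref{s:singular}. The Appendix proves a complement, which is not needed for the theorem: the limit is unique, and the method also applies when $\nabla\cc$ vanishes on a set of positive measure.

\paragraph{Notations.}
We write $x=(x^h,x^3)$ and $v=(v^h,v^3)$, and a subscript $h$ marks operators acting on $x^h$. We set $v^\perp=e^3\times v=(-v^2,v^1,0)$, $\nabla_h^\perp=(-\d_2,\d_1)$, $\curl_hv^h=\d_1v^2-\d_2v^1$ and
$$
\Lambda:=\Id-\Delta\,.
$$
The products ``$\cdot$'' and ``$:$'' are bilinear, also on complex vectors, while Hilbert products are linear in the first argument. We abbreviate $L^p(0,T;E)$ to $L^p_T(E)$, and $\mc D$ stands for $C^\infty_c$. Constants $C$ do not depend on $\veps$, which tends to $0$ along a sequence.

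\section{Basic definitions and results} \label{s:results}

\subsection{General setting}

The setting is that of \cite{F}. The fluid fills the slab $\R^2\times\,]0,1[\,$, with complete slip boundary conditions. As in \cite{F}, these are encoded by reflection: the equations are posed on
$$
\Omega:=\R^2\times\T^1\,,\qquad \T^1:=\R/2\Z\,,
$$
with $\rho$, $u^h$ even and $u^3$ odd in $x^3$, and likewise for the data. We give $\T^1$ total measure $1$.

The pressure is $\Pi=P+P_c$, where
$$
P(\rho)=\frac{\rho^\g}{2\g}\,,\quad 1<\g\leq2\,,\qquad\qquad P_c(\rho)=-\frac{\rho^{-\g_c}}{2\g_c}\,,\quad 1\leq\g_c\leq2\,,
$$
so that $\Pi'(1)=1$. The internal energies $h$ and $h_c$ satisfy $h''=P'/\rho$ and $h_c''=P_c'/\rho$, and they vanish at $\rho=1$ together with their first derivatives. The energy and the BD entropy (see \cite{B-D-L}) are
$$
E_\veps[\rho,u]=\int_\Omega\left(\frac{h(\rho)+h_c(\rho)}{\veps^2}+\frac{\rho|u|^2}{2}+\frac{|\nabla\rho|^2}{2\veps^2}\right),\qquad
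F[\rho]=2\nu^2\int_\Omega|\nabla\sqrt\rho|^2\,.
$$

The initial data are $\rho_{0,\veps}=1+\veps r_{0,\veps}$ and $u_{0,\veps}$, where $(r_{0,\veps})_\veps$ is bounded in $H^1\cap L^\infty$ and
\begin{equation} \label{eq:data}
r_{0,\veps}\rightharpoonup r_0\quad\mbox{in }H^1(\Omega)\,,\qquad\qquad u_{0,\veps}\rightharpoonup u_0\quad\mbox{in }L^2(\Omega)\,.
\end{equation}
In particular, the initial values of $E_\veps$ and $F$ stay bounded as $\veps\to0$.

\subsection{Weak solutions}

\begin{defin} \label{d:weak}
Fix $T>0$. A \emph{family of weak solutions} consists of pairs $(\rho,u)=(\rho_\veps,u_\veps)$ with the above parities, with $\rho\geq0$ and $\rho$, $u$, $Du$ locally integrable, such that the following holds.
\begin{itemize}
\item[(i)] For almost every $t\in[0,T]$,
\begin{align}
E_\veps[\rho,u](t)+\nu\int_0^t\!\!\int_\Omega\rho|Du|^2&\leq E_\veps[\rho_{0,\veps},u_{0,\veps}]\,, \label{est:E}\\
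F[\rho](t)+\frac{\nu}{\veps^2}\int_0^t\!\!\int_\Omega\Bigl(P'(\rho)|\nabla\sqrt\rho|^2+|\nabla^2\rho|^2\Bigr)&\leq C(1+T)\,. \label{est:F}
\end{align}
\item[(ii)] For all scalar $\chi$ and vector-valued $\psi$ in $\mc D([0,T[\,\times\Omega)$,
\begin{align}
&\int_0^T\!\!\int_\Omega\bigl(\rho\,\d_t\chi+\rho u\cdot\nabla\chi\bigr)=-\int_\Omega\rho_{0,\veps}\,\chi(0)\,, \label{eq:mass}\\
&\int_0^T\!\!\int_\Omega\Bigl(\rho u\cdot\d_t\psi+(\rho u\otimes u-\nu\rho Du):\nabla\psi+\frac{\Pi(\rho)-\rho\Delta\rho}{\veps^2}\,\div\psi \label{eq:mom}\\
&\hspace{3cm}-\frac{1}{\veps^2}\,\Delta\rho\,\nabla\rho\cdot\psi-\frac{\cc}{\veps}\,\rho u^\perp\cdot\psi\Bigr)=-\int_\Omega\rho_{0,\veps}u_{0,\veps}\cdot\psi(0)\,. \nonumber
\end{align}
\end{itemize}
\end{defin}

The uniform inequalities \eqref{est:E}--\eqref{est:F} are hypotheses of the theorem in \cite{F} as well, so every family considered there satisfies this definition. The existence of such families is a separate question, for which we refer to that paper.

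\subsection{The singular limit}

Let $\K$ be the space of real pairs $(\phi,\psi)\in H^3(\Omega)\times H^1(\Omega;\R^3)$ such that
$$
\phi=\phi(x^h)\,,\qquad\psi=\bigl(\psi^h(x^h),0\bigr)\,,\qquad\div_h\psi^h=0\,,\qquad\cc\,\psi^h=\nabla_h^\perp\Lambda\phi\,.
$$
For $f=f(x^h)$, set $\mf D_\cc(f):=D_h\bigl(\cc^{-1}\nabla_h^\perp f\bigr)$.

\begin{thm} \label{t:main}
Let $\cc\in W^{1,\infty}(\R^2)$ satisfy $\cc\neq0$ and $\nabla_h\cc\neq0$ almost everywhere. Let $(\rho_\veps,u_\veps)_\veps$ be a family of weak solutions, and set $r_\veps:=(\rho_\veps-1)/\veps$. Then, along a subsequence,
\begin{itemize}
\item[(a)] $r_\veps\rightharpoonup r$ weakly-$*$ in $L^\infty_T(H^1)$ and weakly in $L^2_T(H^2)$;
\item[(b)] $\sqrt{\rho_\veps}\,u_\veps\rightharpoonup u$ weakly-$*$ in $L^\infty_T(L^2)$, and $\sqrt{\rho_\veps}\,Du_\veps\rightharpoonup Du$ weakly in $L^2_T(L^2)$.
\end{itemize}
The pair $(r,u)(t)$ belongs to $\K$ for almost every $t$, and $r$ is a weak solution of
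\begin{equation} \label{eq:limit}
\begin{cases}
\d_t\Bigl(r-\div_h\bigl(\cc^{-2}\nabla_h\Lambda r\bigr)\Bigr)+\nu\;{}^t\mf D_\cc\circ\mf D_\cc(\Lambda r)=0\\[1ex]
\Bigl(r-\div_h\bigl(\cc^{-2}\nabla_h\Lambda r\bigr)\Bigr)_{|t=0}=\displaystyle\int_0^1\Bigl(r_0-\curl_h\bigl(\cc^{-1}u_0^h\bigr)\Bigr)dx^3\,.
\end{cases}
\end{equation}
Precisely, let $(\phi,\psi)\in\mc D([0,T[\,\times\Omega)$ belong to $\K$ at each time, and let $\chi=\Lambda\phi$. Then
\begin{multline} \label{eq:limit-weak}
\int_0^T\!\!\int_{\R^2}\Bigl(-r\,\d_t\chi-\cc^{-2}\,\nabla_h\Lambda r\cdot\nabla_h\d_t\chi+\nu\,\mf D_\cc(\Lambda r):\mf D_\cc(\chi)\Bigr)\\
=\int_\Omega\Bigl(r_0\,\chi(0)+\cc^{-1}u_0^h\cdot\nabla_h^\perp\chi(0)\Bigr)\,.
\end{multline}
\end{thm}

The next two remarks compare this statement with the one in \cite{F}.

\begin{rem}
In \cite{F} it is assumed that $\nabla_h\cc$ has an admissible modulus of continuity, and that the measure of $\{|\nabla_h\cc|\leq\delta\}$ tends to $0$ with $\delta$. We drop the first assumption. The second is best read locally in space, because that set has infinite measure whenever $\cc$ is bounded and $\nabla_h\cc$ is uniformly continuous. In either reading it implies that $\nabla_h\cc\neq0$ almost everywhere.
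\end{rem}

\begin{rem}
Identity \eqref{eq:limit-weak}, with this class of test functions, is the weak formulation obtained at the end of Subsection 4.3 of \cite{F}. The initial datum is printed there with $+\curl_h$; with our convention, integration by parts in \eqref{eq:limit-weak} gives the sign in \eqref{eq:limit}. The constraint on the test functions cannot be removed. For instance, if $\cc=2+\sin x^1$, then $\K=\{0\}$ and so $r=0$, whereas $r_0$ is arbitrary.
\end{rem}

\section{A priori estimates} \label{s:bounds}

By \eqref{est:E}, $\sqrt{\rho_\veps}\,u_\veps$ is bounded in $L^\infty_T(L^2)$ and $\sqrt{\rho_\veps}\,Du_\veps$ is bounded in $L^2_T(L^2)$. For the density we have the following.

\begin{lemma} \label{l:density}
The family $(r_\veps)_\veps$ is bounded in $L^\infty_T(H^1)\cap L^2_T(H^2)$, and the pressure remainder $\pi_\veps:=\veps^{-2}\bigl(\Pi(\rho_\veps)-\Pi(1)-\veps r_\veps\bigr)$ is bounded in $L^\infty_T(L^1)$.
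\end{lemma}

\begin{proof}
The bounds on $\nabla r_\veps$ and $\nabla^2r_\veps$ are contained in \eqref{est:E}--\eqref{est:F}. Since $h$ is convex and $h''(1)>0$, we have $\min\{r_\veps^2,|r_\veps|\}\leq C\veps^{-2}h(\rho_\veps)$. Hence $r_\veps(t)$ is uniformly bounded in $L^2+L^1$, and its Fourier transform is uniformly bounded in $L^2(\{|\xi|\leq1\})$. The gradient controls the other frequencies. Finally, comparing second derivatives gives $\veps^2\pi_\veps=(\g-1)h(\rho_\veps)-(\g_c+1)h_c(\rho_\veps)$, and \eqref{est:E} applies.
\end{proof}

Let $m_\veps(t):=\|\rho_\veps(t)-1\|_{L^\infty}$. Since $H^2\hookrightarrow L^\infty$, we have $\|m_\veps\|_{L^2(0,T)}\leq C\veps$. Let $\theta_\veps(t)$ be the indicator function of the set of times $\{m_\veps\leq1/2\}$, and define
$$
v_\veps:=\theta_\veps(t)\,u_\veps\,.
$$

\begin{lemma} \label{l:velocity}
The family $(v_\veps)_\veps$ is bounded in $L^2_T(H^1)$. For $\beta\in\{1/2,1\}$,
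\begin{equation} \label{est:v}
\|\rho_\veps^\beta u_\veps-v_\veps\|_{L^2_T(L^2)}+\|\rho_\veps^\beta Du_\veps-Dv_\veps\|_{L^1_T(L^2)}
+\|\rho_\veps u_\veps\otimes u_\veps-v_\veps\otimes v_\veps\|_{L^1_T(L^1)}\leq C\veps\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\theta_\veps\leq2\sqrt{\rho_\veps}$, so $v_\veps$ and $Dv_\veps=\theta_\veps Du_\veps$ are bounded in $L^2_T(L^2)$. The first claim follows from Korn's inequality $\|\nabla v\|_{L^2}^2\leq2\|Dv\|^2_{L^2}$, which on $\Omega$ is a consequence of Plancherel's theorem.

Next, $|\sqrt{\rho_\veps}-\theta_\veps|\leq2m_\veps\sqrt{\rho_\veps}$. Indeed, if $\theta_\veps=1$ then $|\sqrt{\rho_\veps}-1|\leq m_\veps$ and $1\leq2\sqrt{\rho_\veps}$, while if $\theta_\veps=0$ then $1\leq2m_\veps$. Also $|\rho_\veps-\sqrt{\rho_\veps}|\leq m_\veps\sqrt{\rho_\veps}$. Therefore
$$
|\rho_\veps^\beta-\theta_\veps|\leq3\,m_\veps\sqrt{\rho_\veps}\,.
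$$
Multiplying by $|u_\veps|$ or by $|Du_\veps|$ bounds the first two terms in \eqref{est:v}. The bound on the third follows from that on the first, with $\beta=1/2$.
\end{proof}

We extract a subsequence along which (a) holds and $v_\veps\rightharpoonup u$ in $L^2_T(H^1)$. The two families in (b) are bounded, and \eqref{est:v} identifies their limits. Thus (b) holds too.

\section{The singular perturbation problem} \label{s:singular}

\subsection{The singular perturbation operator}

We work in the complex Hilbert spaces
$$
X:=H^1(\Omega;\C)\times L^2(\Omega;\C^3)\,,\qquad\qquad Y:=H^2(\Omega;\C)\times H^1(\Omega;\C^3)\,.
$$
The product of $X$ is $\lan(r,V),(\phi,\psi)\ran=\int_\Omega\bigl(r\bar\phi+\nabla r\cdot\nabla\bar\phi+V\cdot\bar\psi\bigr)$. Define
$$
\A(r,V):=\bigl(\div V\,,\ \cc\,V^\perp+\nabla\Lambda r\bigr)\,,\qquad\qquad D(\A):=\{W\in X\;|\;\A W\in X\}\,.
$$
This operator is skew-adjoint on $X$, and $\mc D(\Omega)$ is a core for it. Indeed, the Coriolis term is bounded and skew-symmetric. In the variables $\bigl((1+|\xi|^2)^{1/2}\,\widehat r,\widehat V\bigr)\in L^2$, the rest of $\A$ is multiplication by the skew-Hermitian matrix $i(1+|\xi|^2)^{1/2}\left(\begin{smallmatrix}0&{}^t\xi\\ \xi&0\end{smallmatrix}\right)$. Truncation in $\xi$ shows that $H^3\times H^2$ is a core, and $\mc D(\Omega)$ is dense in that space.

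Set
$$
U_\veps:=(r_\veps,\rho_\veps u_\veps)\,,\qquad W_\veps:=(r_\veps,v_\veps)\,,\qquad U:=(r,u)\,.
$$
By Section \ref{s:bounds},
\begin{equation} \label{eq:UW}
W_\veps\rightharpoonup U\quad\mbox{in }L^2_T(Y)\,,\qquad\qquad U_\veps-W_\veps\to0\quad\mbox{in }L^2_T(X)\,.
\end{equation}
By \eqref{eq:data}, $U_{0,\veps}:=(r_{0,\veps},\rho_{0,\veps}u_{0,\veps})$ converges weakly in $X$ to $U_0:=(r_0,u_0)$.

Let $\Phi=(\phi,\psi)\in\mc D([0,T[\,\times\Omega)$. We test \eqref{eq:mass} on $\veps^{-1}\Lambda\bar\phi$ and \eqref{eq:mom} on $\bar\psi$, and add the results. Since $\Delta r\,\nabla r=\div(\nabla r\otimes\nabla r)-\frac12\nabla|\nabla r|^2$, we get
\begin{equation} \label{eq:wave}
\int_0^T\Bigl(\lan U_\veps,\d_t\Phi\ran+\frac1\veps\lan U_\veps,\A\Phi\ran+\int_\Omega\mathbb F_\veps:\nabla\bar\psi\Bigr)dt=-\lan U_{0,\veps},\Phi(0)\ran\,,
\end{equation}
where the tensor
$$
\mathbb F_\veps:=\rho_\veps u_\veps\otimes u_\veps+\nabla r_\veps\otimes\nabla r_\veps-\nu\rho_\veps Du_\veps+\Bigl(\pi_\veps-r_\veps\Delta r_\veps-\frac12|\nabla r_\veps|^2\Bigr)\Id
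$$
is bounded in $L^1_T(L^1+L^2)$ by Lemmas \ref{l:density} and \ref{l:velocity}.

The constraints on the limit come from the usual Taylor-Proudman argument, as in \cite{G-SR,F}.

\begin{prop} \label{p:TP}
Every $(\phi,\psi)\in Y\cap\Ker\A$ is independent of $x^3$ and satisfies
$$
\cc\,\psi^h=\nabla_h^\perp\Lambda\phi\,,\qquad\div_h\psi^h=0\,,\qquad\psi^h\cdot\nabla_h\cc=0\,.
$$
Moreover, $\K\subset Y\cap\Ker\A$, and $U(t)\in\K$ for almost every $t$.
\end{prop}

\begin{proof}
The relation $\cc\,\psi^\perp+\nabla\Lambda\phi=0$ gives $\phi\in H^3$, the first identity, and $\Lambda\d_3\phi=0$. So $\phi$ is independent of $x^3$, and so is $\psi^h$, because $\cc\neq0$ almost everywhere. Then $\div_h\psi^h=-\d_3\psi^3$ is independent of $x^3$ and has zero vertical mean, hence it vanishes. It follows that $\psi^h\cdot\nabla_h\cc=\div_h(\cc\,\psi^h)=0$.

The inclusion is immediate from the definition of $\K$. Multiplying \eqref{eq:wave} by $\veps$ and passing to the limit, we find $\A U=0$ in the sense of distributions. Thus $U(t)\in Y\cap\Ker\A$ for almost every $t$. Finally, $u^3$ is both odd in $x^3$ and independent of it, so $u^3=0$.
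\end{proof}

\subsection{Passing to the limit}

A \emph{compact form} on $Y$ is a map $B(W)=\lan KW,W\ran_Y$, with $K$ a compact operator on $Y$. For a real field $\psi\in H^1(\Omega)$, the convective and capillarity terms together define the real-valued form
$$
Q_\psi(W):=\int_\Omega\bigl(V\otimes\bar V+\nabla r\otimes\nabla\bar r\bigr):D\psi\,,\qquad\qquad W=(r,V)\in Y\,.
$$
Since $H^1\hookrightarrow L^4$,
\begin{equation} \label{est:Q}
|Q_\psi(W)|\leq C\,\|D\psi\|_{L^2}\,\|W\|_Y^2\,.
\end{equation}
The form $Q_\psi$ is compact: approximate $D\psi$ in $L^2$ by bounded matrices with compact support, and apply Rellich's theorem.

\subsubsection{Description of the oscillations}

Let $I\subset[0,T]$ be an interval. We claim that
\begin{equation} \label{eq:stat}
\lim_{\veps\to0}\ \Re\int_I\lan\A\Phi,W_\veps\ran\,\lan W_\veps,\Phi\ran\,dt=0\qquad\qquad\mbox{for all }\Phi\in\mc D(\Omega;\C\times\C^3)\,.
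\end{equation}
Indeed, $z_\veps:=\lan U_\veps,\Phi\ran$ is bounded in $L^\infty(0,T)$, because $\rho_\veps u_\veps=\sqrt{\rho_\veps}\,\sqrt{\rho_\veps}u_\veps$ is bounded in $L^\infty_T(L^1_{loc})$. By \eqref{eq:wave}, $\lan U_\veps,\A\Phi\ran=\veps z_\veps'+O(\veps)$ in $L^1(0,T)$. Hence
$$
\Re\int_I\lan\A\Phi,U_\veps\ran\,\lan U_\veps,\Phi\ran\,dt=\frac\veps2\int_I\frac{d}{dt}|z_\veps|^2\,dt+O(\veps)=O(\veps)\,,
$$
and \eqref{eq:UW} allows us to replace $U_\veps$ by $W_\veps$.

Property \eqref{eq:stat} is all we need to know about the waves.

\begin{lemma} \label{l:eigen}
Let $(W_\veps)_\veps$ be any bounded sequence in $L^2(I;Y)$ satisfying \eqref{eq:stat}. There exist a subsequence and an at most countable (possibly empty) family of eigenvectors $w_j\in Y$ of $\A$, with $\sum_j\|w_j\|_Y^2<\infty$, such that
\begin{equation} \label{eq:sum}
\lim_{\veps\to0}\int_IB(W_\veps)\,dt=\sum_jB(w_j)\qquad\qquad\mbox{for every compact form $B$ on $Y$.}
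\end{equation}
\end{lemma}

\begin{proof}
The operators $S_\veps:=\int_I\lan\,\cdot\,,W_\veps\ran_Y\,W_\veps\,dt$ on $Y$ are non-negative and have bounded trace. The trace class is the dual of the separable space of compact operators, through the pairing $\Tr(KS)$ (see \cite[Theorem VI.26]{R-S}). So a subsequence converges weakly-$*$ to a trace class operator $S\geq0$. For $K$ compact, this gives
$$
\int_I\lan KW_\veps,W_\veps\ran_Y\,dt=\Tr(KS_\veps)\;\longrightarrow\;\Tr(KS)=\sum_j\lan Kw_j,w_j\ran_Y\,,\qquad w_j:=S^{1/2}y_j\,,
$$
where $(y_j)_j$ is any orthonormal basis of $Y$. This is \eqref{eq:sum}, and $\sum_j\|w_j\|^2_Y=\Tr S$. We choose a basis which diagonalizes the compact form $y\mapsto\|S^{1/2}y\|_X^2$, so that the $w_j$ are orthogonal in $X$. We discard those which vanish.

It remains to turn the $w_j$ into eigenvectors. Let $\Gamma:=\sum_j\lan\,\cdot\,,w_j\ran\,w_j$, a bounded self-adjoint operator on $X$. Applying \eqref{eq:sum} to the rank-one form $B(W)=\lan\A\Phi,W\ran\lan W,\Phi\ran$ and using \eqref{eq:stat}, we get $\Re\lan\Gamma\A\Phi,\Phi\ran=0$ for $\Phi\in\mc D(\Omega)$. By density and polarization,
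$$
\lan\Gamma\A\Phi,\Psi\ran+\lan\Gamma\Phi,\A\Psi\ran=0\qquad\qquad\mbox{for all }\Phi,\Psi\in D(\A)\,.
$$
As $\A^*=-\A$, this says that $\Gamma$ preserves $D(\A)$ and commutes with $\A$. It therefore commutes with the bounded operator $R:=(\Id+\A)^{-1}$.

For $\lambda>0$, the space $N_\lambda:=\Ker(\Gamma-\lambda)$ is spanned by the finitely many $w_j$ such that $\|w_j\|_X^2=\lambda$. In particular $N_\lambda\subset Y$. The operator $R$ maps $N_\lambda$ injectively into itself, hence onto itself. So $N_\lambda\subset D(\A)$, and $\A$ restricts to a skew-Hermitian map of $N_\lambda$. Diagonalizing this map, we transform the $w_j$ which span $N_\lambda$ into eigenvectors of $\A$ by a unitary matrix. Such a transformation changes neither $\sum_jB(w_j)$ nor $\sum_j\|w_j\|_Y^2$.
\end{proof}

\subsubsection{The convective and capillarity terms}

We now compute $Q_\psi$ on an eigenvector.

\begin{lemma} \label{l:virial}
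Let $\psi=\bigl(\psi^h(x^h),0\bigr)\in H^1$ be real and divergence-free. Let $W=(r,V)\in Y$ satisfy $\A W=i\tau W$, with $\tau\in\R$, and write $V=a+ib$ with $a$, $b$ real. Then
\begin{equation} \label{eq:virial}
\tau\,Q_\psi(W)=-\int_\Omega(\psi\cdot\nabla\cc)\;a^\perp\cdot b\,.
\end{equation}
If $\tau=0$ and $W$ is real, then
\begin{equation} \label{eq:zero}
Q_\psi(W)=\int_\Omega\bigl(\cc\,r-\curl_hV^h\bigr)\,V^\perp\cdot\psi\,.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of each identity are continuous in $\psi\in H^1$, so we may assume that $\psi$ is smooth, and bounded together with its derivatives. With $p:=\Lambda r$, the eigenvalue equation reads
\begin{equation} \label{eq:eigen}
\div V=i\tau r\,,\qquad\qquad\cc\,V^\perp+\nabla p=i\tau V\,.
\end{equation}
In particular $p\in H^1$. Since $\div\psi=0$, we have $\Re\int f\,\psi\cdot\nabla\bar f=0$ for every $f\in H^1$. Using this for $f=r$ and $f=\d_kr$, we find
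\begin{equation} \label{eq:cap}
\Re\int_\Omega p\;\psi\cdot\nabla\bar r=\Re\int_\Omega\nabla r\cdot\nabla(\psi\cdot\nabla\bar r)=\int_\Omega\nabla r\otimes\nabla\bar r:D\psi\,.
\end{equation}

Consider the Lie bracket $LV:=\psi\cdot\nabla V-V\cdot\nabla\psi\in L^2$. It satisfies
$$
\div L\bar V=\psi\cdot\nabla\div\bar V=-i\tau\,\psi\cdot\nabla\bar r\,,\qquad\qquad\Re\int_\Omega V\cdot L\bar V=-\int_\Omega V\otimes\bar V:D\psi\,.
$$
We multiply the second equation in \eqref{eq:eigen} by $L\bar V$ and integrate the term $\nabla p$ by parts:
$$
\int_\Omega\cc\,V^\perp\cdot L\bar V=i\tau\int_\Omega\bigl(V\cdot L\bar V-p\;\psi\cdot\nabla\bar r\bigr)\,.
$$
By \eqref{eq:cap}, the imaginary part of the right-hand side is $-\tau Q_\psi(W)$. For the left-hand side, note that $a^\perp\cdot b=\det(a^h,b^h)$, and that $\det(Ma^h,b^h)+\det(a^h,Mb^h)=(\Tr M)\det(a^h,b^h)$ for every $2\times2$ matrix $M$. The matrix $M=(\d_k\psi^j)_{j,k\leq2}$ is trace-free, so
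$$
\Im\bigl(V^\perp\cdot L\bar V\bigr)=-(La)^\perp\cdot b-a^\perp\cdot Lb=-\psi\cdot\nabla\bigl(a^\perp\cdot b\bigr)\,.
$$
Here $a^\perp\cdot b\in W^{1,1}$. Multiplying by $\cc$ and integrating by parts, we obtain \eqref{eq:virial}.

Let now $\tau=0$ and $W$ be real. By Proposition \ref{p:TP}, $V^h$ is a planar divergence-free field. Hence $\div_h(V^h\otimes V^h)=\frac12\nabla_h|V^h|^2+(\curl_hV^h)\,(V^\perp)^h$, and
$$
\int_\Omega V\otimes V:D\psi=-\int_\Omega(\curl_hV^h)\,V^\perp\cdot\psi\,.
$$
By \eqref{eq:eigen}, the quantity in \eqref{eq:cap} equals $-\int r\,\psi\cdot\nabla p=\int\cc\,r\,V^\perp\cdot\psi$. Adding the two gives \eqref{eq:zero}.
\end{proof}

\begin{coroll} \label{c:Q}
For every $(\phi,\psi)\in\K$ and every interval $I\subset[0,T]$, one has $\int_IQ_\psi(W_\veps)\,dt\to0$.
\end{coroll}

\begin{proof}
Lemma \ref{l:eigen} applies to every subsequence of $(W_\veps)_\veps$. So it suffices to show that $Q_\psi(W)=0$ whenever $W=(r,V)\in Y$ and $\A W=i\tau W$. By Proposition \ref{p:TP}, $\psi\cdot\nabla\cc=0$, so \eqref{eq:virial} settles the case $\tau\neq0$.

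If $\tau=0$, we may assume $W$ real, since $Q_\psi(W)=Q_\psi(\Re W)+Q_\psi(\Im W)$. By Proposition \ref{p:TP}, the planar vectors $V^h$ and $\psi^h$ are both orthogonal to $\nabla_h\cc$, which is non-zero almost everywhere. They are therefore parallel. Thus $V^\perp\cdot\psi=0$, and \eqref{eq:zero} gives $Q_\psi(W)=0$.
\end{proof}

\subsubsection{The limit equation}

Let $\Phi=(\phi,\psi)\in\mc D([0,T[\,\times\Omega)$ belong to $\K$ at each time. Then $\A\Phi=0$ and $\div\psi=0$, so \eqref{eq:wave} and \eqref{est:v} give
$$
\int_0^T\Bigl(-\lan U_\veps,\d_t\Phi\ran+\nu\int_\Omega Dv_\veps:D\psi\Bigr)dt=\lan U_{0,\veps},\Phi(0)\ran+\int_0^TQ_{\psi(t)}\bigl(W_\veps(t)\bigr)\,dt+O(\veps)\,.
$$
The last integral tends to $0$. Indeed, by Corollary \ref{c:Q} this is true when $\Phi$ is replaced by a step function of time with values in $\K$. Such functions approximate $\Phi$ in $L^\infty_T(Y)$, and \eqref{est:Q} bounds the error uniformly in $\veps$. The other terms are linear, and \eqref{eq:UW} yields
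$$
\int_0^T\!\!\int_\Omega\bigl(-r\,\d_t\Lambda\phi-u\cdot\d_t\psi+\nu\,Du:D\psi\bigr)=\int_\Omega\bigl(r_0\,\Lambda\phi(0)+u_0\cdot\psi(0)\bigr)\,.
$$
Substituting $\chi=\Lambda\phi$, $\psi^h=\cc^{-1}\nabla_h^\perp\chi$ and $u^h=\cc^{-1}\nabla_h^\perp\Lambda r$, we get \eqref{eq:limit-weak}. Theorem \ref{t:main} is proved. \qed

\subsection{Final remarks}

The hypothesis $\nabla_h\cc\neq0$ was used only for the eigenvalue $0$, in Corollary \ref{c:Q}. The final remarks of \cite{F} ask for an approach which lets $\nabla_h\cc$ vanish on a set of positive measure. For incompressible fluids this was done in \cite{G-SR}, for smooth $\cc$ and under geometric assumptions on that set.

A second point is that $\K$ may contain few smooth, compactly supported elements, so one would like to use all of $\K$ as test functions. The following complement, proved in the Appendix, deals with both points.

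\begin{prop} \label{p:general}
In Theorem \ref{t:main}, drop the assumption that $\nabla_h\cc\neq0$ almost everywhere. Then {\rm(a)} and {\rm(b)} still hold along a subsequence, $U=(r,u)$ takes values in $\K$, and
\begin{equation} \label{eq:general}
\lan U(t),\Phi\ran+\nu\int_0^t\!\!\int_\Omega Du:D\psi=\lan U_0,\Phi\ran+\int_0^tQ_\psi(U)\,ds
\end{equation}
for every $\Phi=(\phi,\psi)\in\K$ and almost every $t$. If $\nabla_h\cc\neq0$ almost everywhere, then the last term vanishes and $U$ is determined by $U_0$, so the whole sequence converges.
\end{prop}

For $\cc\equiv1$, formula \eqref{eq:zero} shows that \eqref{eq:general} is the weak form of the modified quasi-geostrophic equation of \cite{F_const,F}. The constant and the variable axis are thus covered by one argument.

\appendix

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:general}]
Everything which precedes Corollary \ref{c:Q} remains valid, so only \eqref{eq:general} and the last assertion need a proof.

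Fix $\Phi=(\phi,\psi)\in\K\setminus\{0\}$. Let $\Phi_\delta=(\phi_\delta,\psi_\delta):=\eta_\delta*\Phi$, where $\eta_\delta$ is a standard mollifier in $x^h$. Then $\A\Phi_\delta=\bigl(0,\cc\,\psi_\delta^\perp-\eta_\delta*(\cc\,\psi^\perp)\bigr)$. The Lipschitz bound on $\cc$ and the Cauchy-Schwarz inequality in $\R^2$ give, respectively,
$$
\|\A\Phi_\delta\|_X\leq C\delta\,,\qquad\|\nabla\psi_\delta\|_{L^\infty}\leq C\,\frac{\omega(\delta)}{\delta}\,,\qquad\mbox{where}\quad
\omega(\delta):=\sup_{y\in\R^2}\|\nabla\psi\|_{L^2(\{|x^h-y|\leq\delta\})}\,.
$$
The function $\omega$ is positive and non-decreasing, and it tends to $0$ with $\delta$. With the choice $\delta=\veps\sqrt{\omega(\veps)}$, both $\veps^{-1}\|\A\Phi_\delta\|_X$ and $\veps\|\nabla\psi_\delta\|_{L^\infty}$ tend to $0$, and $\Phi_\delta\to\Phi$ in $Y$.

Since $\Phi_\delta$ lies in every $H^k$, by density we may use it in \eqref{eq:wave}, multiplied by a test function of time. By \eqref{est:v} and \eqref{est:Q}, we obtain
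\begin{equation} \label{eq:slow}
\lan W_\veps(t),\Phi\ran=\lan U_0,\Phi\ran+\int_0^t\Bigl(Q_\psi(W_\veps)-\nu\int_\Omega Dv_\veps:D\psi\Bigr)ds+o(1)\qquad\mbox{in }L^2(0,T)\,.
\end{equation}
The time integral is bounded in $W^{1,1}(0,T)$, which embeds compactly into $L^2(0,T)$. Hence $\lan W_\veps-U,\Phi\ran\to0$ strongly in $L^2(0,T)$. This extends to every $\Phi\in Y\cap\Ker\A$. Indeed, by Proposition \ref{p:TP} such a $\Phi$ is a complex combination of elements of $\K$ and of a vector $\bigl(0,\psi^3(x^h)\,e^3\bigr)$, and the latter is orthogonal to $W_\veps-U$ by parity.

The sequence $W_\veps-U$ also satisfies \eqref{eq:stat}, because $\A U=0$ and $W_\veps\rightharpoonup U$. We apply Lemma \ref{l:eigen} to any of its subsequences, with $I=[0,t]$. Taking $B(W)=|\lan W,\Phi\ran|^2$ in \eqref{eq:sum} shows that each $w_j$ is orthogonal in $X$ to $Y\cap\Ker\A$. So each $w_j$ has a non-zero eigenvalue, and \eqref{eq:virial} gives $\int_0^tQ_\psi(W_\veps-U)\,ds\to0$ for $(\phi,\psi)\in\K$. By weak convergence, this means that $\int_0^tQ_\psi(W_\veps)\,ds\to\int_0^tQ_\psi(U)\,ds$. Passing to the limit in \eqref{eq:slow} proves \eqref{eq:general}.

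Finally, assume that $\nabla_h\cc\neq0$ almost everywhere. Then $Q_\psi(U)=0$, as shown in the proof of Corollary \ref{c:Q}. Let $\widetilde U=(\widetilde r,\widetilde u)$ be the difference of two limit points, and let $w(t):=\int_0^t\widetilde u\,ds$. Since $\K$ is separable, for almost every $t$ we have
$$
\lan\widetilde U(t),\Phi\ran+\nu\int_\Omega Dw(t):D\psi=0\qquad\qquad\mbox{for all }\Phi\in\K\,.
$$
We take $\Phi=\widetilde U(t)$ and integrate in time. This gives $\|\widetilde U\|^2_{L^2_T(X)}+\frac\nu2\|Dw(T)\|_{L^2}^2=0$, so $\widetilde U=0$.
\end{proof}

\end{document}
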